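\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{notation}{Notation}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bd}{\mathbf d}
\newcommand{\bn}{\mathbf n}
\newcommand{\bmm}{\mathbf m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ff}{\mathfrak f}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
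\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Sharp Hecke stability for Hermitian theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which $\mathrm{GU}(n,n)$ double cosets away from the level preserve the span of the Hermitian theta series of a genus, or of all lattices with given level, divisor and volume. The answer holds for every rank $m$, degree $n$, level and imaginary quadratic field. It enlarges the algebras found by Bouganis and Psyroukis, and shows that stability under the full Hecke algebra always fails for odd $m>2n$. For the span of all lattices of level dividing a given integer, we prove full stability when $m>3n$, and show that this bound is sharp for $n=1$.
\end{abstract}
\maketitle

\section{Introduction}

When a Hecke operator preserves a space of theta series, the representation numbers of the underlying lattices satisfy linear recursions. Results of this kind go back to Eichler in degree one, and to Freitag, Andrianov \cite{An} and Rallis \cite{Ra} for Siegel theta series. Bouganis and Psyroukis \cite{BP} recently gave sufficient conditions for stability in the Hermitian case. We replace these by weaker conditions which are both necessary and sufficient.

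Let $K$ be an imaginary quadratic field with discriminant $-d_K$, ring of integers $\cO$ and quadratic idele class character $\eta=\prod\eta_v$. Let $(L,\tau)$ be a positive definite Hermitian $\cO$-lattice of rank $m$. Write $L^\vee$ for its dual under $\Tr_{K/\Q}\tau$, and $\fn(L)$ for the $\Z$-ideal generated by the values $\tau[x]=\tau(x,x)$. We assume that $L$ is integral, meaning $\fn(L)\subseteq\Z$. Its level $\ell$, divisor $\delta$ and volume $d$ are the positive numbers with
\[
\fn(L^\vee)=\ell^{-1}\Z,\qquad \fn(L)=\delta\Z,\qquad [L^\vee:L]=d_K^md^2 .
\]
Let $\theta_L$ be its adelic theta series of degree $n$. We study three spaces
\[
\Theta^n(\Gen L)\subseteq\Theta^n(\ell,\delta,d)\subseteq\Theta^n(\ell).
\]
The first is spanned by the theta series of the genus of $L$. The second uses all lattices with invariants $(\ell,\delta,d)$ in positive rescalings of $L\otimes\Q$. The third uses all positive definite integral lattices of rank $m$ and level dividing $\ell$.

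Let $\cH$ be the Hecke algebra of $\mathrm{GU}(n,n)$ at the primes not dividing $\ell$. It contains the algebra of \cite{BP}, which omits all ramified primes as well. A double coset $T\in\cH$ has a similitude $\alpha\in\Q_{>0}$ prime to $\ell$. By \cite[Theorem 1.1]{BP}, a double coset supported away from $\ell d_K$ preserves $\Theta^n(\Gen L)$ if $\alpha\in N_{K/\Q}(K^\times)$. It preserves $\Theta^n(\ell,\delta,d)$ if $m$ is even, if $m<2n+1$, or if $v_p(\alpha)$ is even at every inert prime $p$.

To state the exact conditions, put
\[
\varepsilon(\alpha):=\prod_{q\mid\ell}\eta_q(\alpha)^m .
\]
This is $1$ for even $m$, and the Kronecker symbol $\bigl(\frac{-d_K}{\alpha}\bigr)$ for odd $m$. Let $\Sigma(L)$ be the set of ramified primes $q\mid\ell$ at which there is a splitting
\begin{equation}\label{splitting}
L_q=M\perp M',\qquad \operatorname{rank}M\text{ odd},\qquad \fn(M^\vee)\,\fn(M')\subseteq\Z_q ,
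\end{equation}
where $M'=0$ is allowed. For odd $m$ it consists of all ramified primes. An odd ramified prime $q\mid \ell$ belongs to it exactly when some Jordan component of $L_q$ has odd rank. Finally, call $T$ \emph{null} if $m$ is odd, $m<2n$, and $v_p(\alpha)$ is odd for some inert $p$.

\begin{theorem}\label{main}
Let $m,n\geq1$ and let $T\in\cH$ be a double coset of similitude $\alpha$. If $T$ is null, it annihilates $\Theta^n(\ell)$. Otherwise:
\begin{enumerate}
\item $\Theta^n(\ell,\delta,d)$ is $T$-stable if and only if $\varepsilon(\alpha)=1$.
\item $\Theta^n(\Gen L)$ is $T$-stable if and only if $\eta_q(\alpha)=1$ for all $q\in\Sigma(L)$.
\end{enumerate}
In both cases, if the condition fails then $\theta_L|T$ itself lies outside the space.
\end{theorem}

For odd $m>2n$, part (1) enlarges the group of admissible similitudes from a subgroup of infinite index to one of index two. Part (2) enlarges it, for all $m$ and $n$, from infinite index to index $2^{\#\Sigma(L)}$. The new stability cannot be checked one prime at a time. Indeed, for odd $m>2n$ and distinct inert primes $p,p'\nmid\ell$, neither of the standard operators $T(p)$, $T(p')$ preserves $\Theta^n(\ell,\delta,d)$, but their product does.

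The positive assertions follow from a more precise one. For $\cG=\Gen L$, let $\cG^\alpha$ be obtained by scaling $L_q$ by $\alpha$ for $q\mid\ell$ and leaving the other localisations unchanged. This is the genus of a positive definite lattice exactly when $\varepsilon(\alpha)=1$.

\begin{theorem}\label{genus}
If $T$ has similitude $\alpha$ and $\varepsilon(\alpha)=1$, then $\Theta^n(\cG)|T\subseteq\Theta^n(\cG^\alpha)$.
\end{theorem}

The closest precedent is due to Katsurada and Schulze-Pillot \cite{KS}. For quadratic lattices, they showed that $T(p)$ sends the weighted \emph{average} of the theta series of a genus to a multiple of that of a similarly scaled genus. They also recorded the question whether $T(p)$ preserves the cusp forms spanned by theta series of a fixed level and discriminant class when the character takes the value $-1$ at $p$. Our last main result addresses the Hermitian version of this question for $\Theta^n(\ell)$.

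\begin{theorem}\label{level}
The space $\Theta^n(\ell)$ is $\cH$-stable if $m$ is even, if $m<2n$, or if $m>3n$. In the only remaining case of degree one, $(m,n)=(3,1)$, it is not $\cH$-stable for $K=\Q(\sqrt{-7})$ and $\ell=7\cdot11^2\cdot29^2$.
\end{theorem}

We do not decide the stability of this third space for $n\ge2$ and odd $m$ with $2n<m\le3n$. We do, however, compute $\theta_L|T(p)$ explicitly for inert $p$ and all odd $m>2n$, the case missing from \cite[Theorem 1.2]{BP}; see Theorem \ref{Tp}.

In place of the parabolic Hecke algebras of \cite{An,BP}, we use the doubling method of Garrett, B\"ocherer \cite{Bo} and Piatetski-Shapiro--Rallis \cite{GPR}. Describing a span of theta series by the pullback of an Eisenstein series is standard in work on the basis problem, and the Hecke symmetry of this pullback is familiar in level one. Section \ref{sec:kernel} proves a version of the symmetry which records how similitudes change the data at the bad primes. Section \ref{sec:inert} treats $T(p)$, Section \ref{sec:constant} proves the necessity of our conditions, and Section \ref{sec:level} proves Theorem \ref{level}.

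\begin{notation}
We write $\A$ for the adeles of $\Q$, and $\psi$ for the character of $\Q\backslash\A$ with $\psi_\infty(x)=e^{2\pi ix}$. We put $K_v=K\otimes\Q_v$, $\cO_p=\cO\otimes\Z_p$ and $|x|_K=|N_{K/\Q}x|$. For a matrix $a$, let $a^*=\bar a^t$ and $\widehat a=(a^*)^{-1}$. The Hermitian matrices of size $r$ form $\Her_r$. For $x\in V^r$, $\tau[x]$ is the Gram matrix. A superscript $\nu$ on a space or lattice means that the form is multiplied by the scalar $\nu$. The characteristic function of $X$ is $\one_X$.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

Fix $m$ and $\ell$. A lattice $M$ has \emph{level dividing} $\ell$ if it is integral and $\ell\,\fn(M^\vee)$ is integral. It is then self-dual at every $p\nmid\ell$. A local lattice of odd rank splits off a line $\langle a\rangle$, whose dual has norm $(d_Ka)^{-1}\Z_p$. So for odd $m$ we may assume $d_K\mid\ell$.

A \emph{local genus} is a family $\cG=(L_p)_p$ of isometry classes of local lattices of rank $m$ and level dividing $\ell$. Put $\operatorname{sgn}\cG=\prod_p\eta_p(\det L_p)$. By Landherr's classification of Hermitian spaces, $\cG$ is the genus of a positive definite lattice if and only if $\operatorname{sgn}\cG=1$. The family $\cG^\alpha$ is always a local genus. It has the same level, divisor and volume as $\cG$, and
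\[
\operatorname{sgn}\cG^\alpha=\varepsilon(\alpha)\operatorname{sgn}\cG .
\]

Let $J_r=\left(\begin{smallmatrix}0&-1_r\\1_r&0\end{smallmatrix}\right)$, let $\bG_r=\{g\mid g^*J_rg=\mu(g)J_r\}$, and let $G_r=\ker\mu$. We denote the blocks of $g$ by $a_g,b_g,c_g,d_g$, and let $\bP_r$ be the parabolic subgroup $c_g=0$. Put
\[
\bmm(a)=\diag(a,\widehat a),\qquad \bn(b)=\begin{pmatrix}1_r&b\\0&1_r\end{pmatrix},\qquad \bd(\nu)=\diag(1_r,\nu1_r).
\]
Let $w_j\in G_r$ act as $J_j^{-1}$ on the first $j$ hyperbolic planes and trivially on the others.

Fix a Hecke character $\chi$ of $K$ with $\chi|_{\A^\times}=\eta^m$. For even $m$ take $\chi=1$. For odd $m$ take $\chi$ of conductor dividing $d_K$. It is obtained by extending $\eta$ from $(\Z/d_K)^\times$ to $(\cO/d_K)^\times$ and choosing a suitable power of $z/|z|$ at infinity.

For a Hermitian space $V$ of dimension $m$ over $K_v$, the Weil representation of $G_r(\Q_v)$ on $\cS(V^r)$ is given by \cite{Ku}
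\begin{equation}\label{weil}
\begin{gathered}
\omega(\bmm(a))\phi(x)=\chi(\det a)|\det a|_K^{m/2}\phi(xa),\\
\omega(\bn(b))\phi(x)=\psi(\tr b\tau[x])\phi(x),\qquad
\omega(w_j)\phi=\gamma(V)^j\mathcal F_j\phi .
\end{gathered}
\end{equation}
Here $\mathcal F_j$ is the Fourier transform in the first $j$ variables, taken with respect to $\psi\circ\Tr\tau$ and the self-dual measure. The Weil index is $\gamma(V)=\eta_v(\det V)\gamma_v^{\dim V}$, where the root of unity $\gamma_v$ depends only on $K_v$. We have the scaling rule
\begin{equation}\label{scale}
\omega_{V^\nu}(g)=\omega_V(\bd(\nu)^{-1}g\,\bd(\nu)).
\end{equation}
Let $M$ be a lattice over $\cO_p$ of level dividing $\ell$. If $p\nmid\ell$, then $\one_{M^r}$ is fixed by $G_r(\Z_p)$. If $p\mid\ell$, it transforms by the character $\chi_p(\det a_g)$ under
\[
\Gamma_p:=\{g\in G_r(\Z_p)\mid c_g\equiv0\bmod\ell\}.
\]

For $\beta\in\bP_r$ put $\xi_s(\beta)=\chi(\det a_\beta)\,|\det a_\beta/\det d_\beta|_K^{s/2}$. Let $I_{r,v}$ be the space of smooth functions on $G_r(\Q_v)$ which transform on the left by $\xi_{m/2}$. It contains the sections $\Phi_\phi(g)=\omega(g)\phi(0)$, and these form a submodule $R_r(V)$. We write $\Phi_M$ when $\phi=\one_{M^r}$.

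Each $\Phi\in I_{r,v}$ determines a unique function $F_\Phi(g,s)$ on $\bG_r(\Q_v)$ which transforms on the left by $\xi_s$ and agrees with $\Phi$ on the standard maximal compact subgroup of $G_r(\Q_v)$. For $u\in\Z_p^\times$ we have $\xi_s(\bd(u))=1$, and hence
\begin{equation}\label{twist}
F_\Phi(g\,\bd(u)^{-1},s)=F_{\Phi^u}(g,s),\qquad \Phi^u(g):=\Phi(\bd(u)g\,\bd(u)^{-1}).
\end{equation}
By \eqref{scale}, and because $u^2$ is the norm of a unit, $\Phi\mapsto\Phi^u$ carries $R_r(V)$ to $R_r(V^u)$ and $\Phi_M$ to $\Phi_{M^u}$. For $p\nmid\ell$, the function $F_p:=F_{\Phi_M}$ is right $\bG_r(\Z_p)$-invariant and independent of $M$.

For a positive definite global space $V$, put $\theta(g,h;\phi)=\sum_{x\in V^r}\omega(g)\phi(h^{-1}x)$, where $h\in \mathrm U(V)(\A)$. We always take $\phi_\infty(x)=e^{-2\pi\tr\tau[x]}$. The series $\theta_L$ is obtained for $r=n$, $h=1$ and $\phi_p=\one_{L_p^n}$.

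Let $C_p=\bG_n(\Z_p)$ and $C=\prod_{p\nmid\ell}C_p$. Then $\cH$ is the restricted tensor product of the algebras $\cH_p$ of the pairs $(\bG_n(\Q_p),C_p)$, $p\nmid\ell$. These are commutative, also for ramified $p$: every double coset contains a diagonal matrix, and so is fixed by transposition.

A function $f$ on $G_n(\Q)\backslash G_n(\A)$ has a unique extension to $\bG_n(\Q)\R_{>0}\backslash\bG_n(\A)/\bd(\widehat\Z^\times)$. If $f$ is right invariant under $C\cap G_n(\A)$, then $T=\bigsqcup_iCh_i$ acts by $(f|T)(x)=\sum_if(xh_i^{-1})$. Write the similitude of $T$ as a product of ideles $\alpha=z^2u\alpha'$, where $z\in\R_{>0}$, $u$ is supported at the primes dividing $\ell$, and $\alpha'$ at the other primes. We can arrange $\mu(h_i)=\alpha'$, and then
\begin{equation}\label{action}
(f|T)(x)=\sum_if\bigl(z^{-1}\bd(\alpha)\,x\,\bd(u)^{-1}h_i^{-1}\bigr),\qquad x\in G_n(\A),
\end{equation}
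with all arguments in $G_n(\A)$. We write $T^*$ for the inverse double coset.

The conventions of \cite{BP} differ in the choice of $\chi$ and in the action of $\R_{>0}$. These changes twist all forms by one character of $\bG_n(\A)$, unramified away from $d_K$. They multiply each double coset operator of \cite{BP} by a non-zero scalar, and do not affect stability.

\section{The Hecke action on the doubling kernel}\label{sec:kernel}

For $g_1,g_2\in\bG_n$ of equal similitude, let $\iota(g_1,g_2)\in\bG_{2n}$ have the blocks
\[
\diag(a_{g_1},a_{g_2}),\quad\diag(b_{g_1},-b_{g_2}),\quad\diag(c_{g_1},-c_{g_2}),\quad\diag(d_{g_1},d_{g_2}).
\]
This identifies $(K^{4n},J_{2n})$ with $(K^{2n},J_n)\perp(K^{2n},-J_n)$. Let $\gamma_0\in G_{2n}(\Q)$ carry the diagonal Lagrangian to the one stabilised by $\bP_{2n}$. Then $\gamma_0\iota(g,g)\gamma_0^{-1}$ lies in $\bP_{2n}$ and its upper left block is conjugate to $g$, so that
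\begin{equation}\label{diagonal}
\xi_s(\gamma_0\iota(g,g)\gamma_0^{-1})=\chi(\det g).
\end{equation}
Graphs of isometries are open and dense among Lagrangians. Thus $\bP_{2n}(\Q_p)\gamma_0\iota(G_n(\Q_p),1)$ is dense in $\bG_{2n}(\Q_p)$.

\begin{lemma}\label{local}
Let $p\nmid\ell$ and write $C_ptC_p=\bigsqcup_iC_ph_i=\bigsqcup_jh_j'C_p$, with all representatives of similitude $\mu(t)$. For $\gamma\in\bG_{2n}(\Q_p)$ put $F^\gamma(g_1,g_2)=\chi(\det g_2)^{-1}F_p(\gamma\iota(g_1,g_2),s)$. If $\mu(g_1)=\mu(g_2)\mu(t)$, then
\[
\sum_iF^\gamma(g_1h_i^{-1},g_2)=\sum_jF^\gamma(g_1,g_2h_j').
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $\gamma$ and transform on the left by $\xi_s$. By density we may take $\gamma=\gamma_0\iota(g,1)$, and after absorbing $g$ into $g_1$ we may take $\gamma=\gamma_0$. By \eqref{diagonal},
\[
F^{\gamma_0}(x,y)=c(y^{-1}x),\qquad c(g):=F_p(\gamma_0\iota(g,1),s).
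\]
Since $F_p$ is spherical and $\chi_p$ is unramified, $c(k_2^{-1}gk_1)=c(g)$ for all $k_1,k_2\in C_p$ of equal similitude. Therefore $c$ extends to a $C_p$-bi-invariant function on $G_n(\Q_p)C_p$. Extend it by zero to $\bG_n(\Q_p)$. The two sides of the lemma are the values at $g_2^{-1}g_1$ of $c*\one_{C_ptC_p}$ and $\one_{C_ptC_p}*c$. Only finitely many double cosets in the support of $c$ contribute, so the values agree by the commutativity of $\cH_p$.
\end{proof}

Let $\Phi=(\Phi_q)_{q\mid\ell}$ be any family with $\Phi_q\in I_{2n,q}$. Let $F$ be the product of the $F_{\Phi_q}$, the $F_p$ for $p\nmid\ell$, and the function attached to the Gaussian at infinity. For $x,y\in\bG_n(\A)$ of equal similitude, define
\[
E(x,y;s,\Phi)=\chi(\det y)^{-1}\sum_{\gamma\in\bP_{2n}(\Q)\backslash\bG_{2n}(\Q)}F(\gamma\iota(x,y),s).
\]
This is the pullback of a Siegel Eisenstein series. It converges for large $\operatorname{Re}s$ and continues meromorphically. Put $\Phi^\alpha=(\Phi_q^\alpha)_{q\mid\ell}$.

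\begin{proposition}\label{commutation}
For every double coset $T$ of similitude $\alpha$ and all $x,y\in G_n(\A)$,
\[
E(x,y;s,\Phi)\big|_xT=\varepsilon(\alpha)^n\,E(x,y;s,\Phi^\alpha)\big|_yT^* .
\]
\end{proposition}

\begin{proof}
We may assume that $\operatorname{Re}s$ is large. Write $T=\bigsqcup Ch_i=\bigsqcup h_j'C$, using products of local representatives with similitude $\alpha'$. The element $g_1=z^{-1}\bd(\alpha)x\,\bd(u)^{-1}$ also has similitude $\alpha'$. Apply Lemma \ref{local} at each $p\nmid\ell$ to each term of the series. By \eqref{action}, the left side of the proposition is
\[
\sum_iE(g_1h_i^{-1},y;s,\Phi)=\sum_jE(g_1,yh_j';s,\Phi).
\]
Multiplying both arguments on the left by $z\,\bd(\alpha)^{-1}\in\R_{>0}\bG_n(\Q)$ does not change $E$. With $y_j=z\,\bd(\alpha)^{-1}y\,\bd(u)h_j'$, the $j$-th term is therefore
\[
E(x\,\bd(u)^{-1},y_j\bd(u)^{-1};s,\Phi)=\chi(u)^nE(x,y_j;s,\Phi^\alpha),
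\]
by \eqref{twist}. Now $\chi(u)=\varepsilon(\alpha)$, and the sum over $j$ is formula \eqref{action} for $T^*$.
\end{proof}

We use the Siegel--Weil formula for anisotropic Hermitian spaces, which is known in all ranks by \cite{We2,I1,I2,Ya}; see also \cite{GQT}. It states that for positive definite $V$, the Eisenstein series attached to $\Phi_\phi$ is holomorphic at $s=m/2$, with value
\[
\kappa\int_{\mathrm U(V)(\Q)\backslash \mathrm U(V)(\A)}\theta(g,h;\phi)\,dh .
\]
Here $dh$ has total mass one, and $\kappa>0$ depends only on the rank and the degree. We also have
\begin{equation}\label{product}
\theta(\iota(x,y),h;\phi_1\otimes\overline{\phi_2})=\chi(\det y)\,\theta(x,h;\phi_1)\,\overline{\theta(y,h;\phi_2)}.
\end{equation}
For a genus $\cG=(L_p)$, put $E_\cG(x,y)=E(x,y;m/2,(\Phi_{L_q})_{q\mid\ell})$.

\begin{lemma}\label{slices}
The functions $E_\cG(\cdot,y)$, $y\in G_n(\A)$, span $\Theta^n(\cG)$.
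\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_H$ be the theta series of the classes in $\cG$. The Siegel--Weil formula and \eqref{product} give $E_\cG(x,y)=\sum_i\kappa_i\theta_i(x)\overline{\theta_i(y)}$ with $\kappa_i>0$. Suppose that a linear form $\Lambda$ on $\Theta^n(\cG)$ kills every $E_\cG(\cdot,y)$. Then $\sum\kappa_i\overline{\Lambda(\theta_i)}\theta_i=0$. Applying $\Lambda$ gives $\sum\kappa_i|\Lambda(\theta_i)|^2=0$, so $\Lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Both $\cG$ and $\cG^\alpha$ are genera of positive definite lattices. By Proposition \ref{commutation} at $s=m/2$, each $E_\cG(\cdot,y)|T$ is a finite sum of functions $E_{\cG^\alpha}(\cdot,y_j)$. Apply Lemma \ref{slices} to both genera.
\end{proof}

\section{Inert-prime Hecke action in odd rank}\label{sec:inert}

In this section $m$ is odd and $p\nmid\ell$ is inert. Put $Q=p^2$ and $T(p)=C_p\bd(p)C_p$. For a totally isotropic subspace $U$ of the Hermitian $\mathbb F_Q$-space $L/pL$, let $L(U)$ be the preimage of $U$ in $L$, equipped with the form $\tau/p$. It is an integral lattice. Square brackets denote Gaussian binomial coefficients.

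\begin{theorem}\label{Tp}
If $m<2n$, then $\theta_L|T(p)=0$. If $m=2n+1+2e$ with $e\ge0$, then
\[
\theta_L|T(p)=p^{n^2-mn/2}\sum_{a=0}^nc_a\sum_{\dim U=n-a}\theta_{L(U)},
\]
where $U$ runs over totally isotropic subspaces and
\[
c_a=(-1)^ap^{a(a+1)}{e+a\brack a}_{Q}\ \prod_{i=0}^{a-1}(1+p^{m-2n+2i}).
\]
\end{theorem}

\begin{proof}
We have $C_p\bd(p)^{-1}C_p=\bigsqcup\bn(B)\diag(A,p^{-1}\widehat A)C_p$. Here $A$ runs over bases for the lattices $\cO_p^n\subseteq A\cO_p^n\subseteq p^{-1}\cO_p^n$, one for each lattice, and $B$ runs over $\Her_n(\Z_p)$ modulo its intersection with $pA\Her_n(\Z_p)A^*$. If $[A\cO_p^n:\cO_p^n]=Q^j$, there are $p^{(n-j)^2}$ values of $B$.

Take these as the $p$-components of the $h_i^{-1}$, with $h_i=\bd(p)$ at the primes not dividing $p\ell$. The arguments in \eqref{action} become $\bd(p)x\,\bd(p)^{-1}k_i$, where $k_i$ equals $\bmm(p^{-1/2}1_n)$ at infinity, $\bn(B/p)\bmm(A)$ at $p$, and $1$ elsewhere. By \eqref{scale}, $\theta_L|T(p)$ is $p^{-mn/2}$ times a theta series for the form $\tau/p$. Its Schwartz function is that of $L$ at the primes other than $p$, and at $p$ it is
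\[
\phi'=\sum_{A,B}\omega_V(\bn(B/p)\bmm(A))\one_{L_p^n}.
\]

By \eqref{weil}, $\phi'(x)=0$ unless $x\in L_p^n$ and the reduction of $x$ spans a totally isotropic subspace $U_x$. Suppose that this holds, with $\dim U_x=n-b$. Then ${b\brack j}_Q$ of the matrices $A$ of index $Q^j$ satisfy $xA\in L_p^n$. Since $\chi_p(p)=-1$, the $Q$-binomial theorem gives
\begin{equation}\label{weight}
p^{-n^2}\phi'(x)=\sum_{j=0}^b{b\brack j}_Qp^{j^2-2nj}(-p^m)^j=\prod_{i=n-b+1}^n(1-p^{m+1-2i}).
\end{equation}
We always have $n-b\le(m-1)/2$. So if $m<2n$, the factor with $i=(m+1)/2$ occurs and $\phi'=0$.

Now let $m=2n+1+2e$ and put $X=-pQ^e$. The product in \eqref{weight} is $P_b=\prod_{i=1}^b(1-Q^{e+i})$. The space $U_x^\perp/U_x$ has dimension $2(e+b)+1$. Hence, for $a\le b$, the number of totally isotropic $U\supseteq U_x$ of dimension $n-a$ is
\[
N_{a,b}={e+b\brack e+a}_Q\ \prod_{i=a+1}^b(1-XQ^i).
\]
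Expanding the Gaussian coefficients, we find
\[
\sum_{a=0}^bc_aN_{a,b}=P_b\sum_{a=0}^b\ \prod_{\substack{0\le i\le b\\ i\ne a}}\frac{1-XQ^i}{1-Q^{i-a}}=P_b,
\]
because the last sum is the Lagrange interpolation of the constant $1$ at the points $X=Q^{-a}$. Thus $p^{-n^2}\phi'=\sum_ac_a\sum_U\one_{L(U)_p^n}$, as required.
\end{proof}

\section{Constant terms and Gauss sums}\label{sec:constant}

In this section all sections have degree $n$, and $s=m/2$. Write
\[
f_0(x)=\int_{\Her_n(\Q)\backslash\Her_n(\A)}f(\bn(b)x)\,db .
\]
For a local genus $\cG$, let $\Phi_\cG$ be the product of the Gaussian section and all the $\Phi_{L_p}$. It takes the value $1$ at the identity. If $\cG=\Gen L$, then $(\theta_L)_0=\Phi_\cG$, because $\tau$ is anisotropic. From \eqref{action} and \eqref{twist} we obtain
\begin{equation}\label{constant}
(\theta_L|T)_0=\lambda(T)\,\Phi_{\cG^\alpha},\qquad \lambda(T):=\sum_i\prod_{p\nmid\ell}F_p(h_{i,p}^{-1}).
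\end{equation}
Here we used that the spherical vector of an induced representation is a Hecke eigenvector.

\begin{lemma}\label{eigenvalue}
If the double coset $T$ is not null, then $\lambda(T)\neq0$.
\end{lemma}

\begin{proof}
Let $T=CtC$. It suffices to show that $\int_{C_p}F_p(kg)\,dk\ne0$ for each $p\nmid\ell$, where $g=t_p^{-1}$. For even $m$ the integrand is positive.

Suppose that $p$ splits. Then $\chi_p(a)$ depends only on the valuations of $a/\bar a$. For $\beta\in\bP_n$ we have $\det\beta=\mu(\beta)^n\det a_\beta/\overline{\det a_\beta}$. So the integrand has constant argument, and the integral is non-zero.

It remains to treat odd $m$ and inert $p$. For an odd integer $j$, define
\[
f_j(\beta k)=(-p)^{-j\,v_p(\det a_\beta)}\quad(\beta\in\bP_n(\Q_p),\ k\in C_p),\qquad \sigma_j(g)=\int_{C_p}f_j(kg)\,dk .
\]
Then $F_p=|\mu|^{-mn/2}f_m$. The modulus character of $\bP_n$ is $|\det a_\beta|_K^n|\mu(\beta)|^{-n^2}$, so duality of induced representations gives $\sigma_j(g^{-1})=|\mu(g)|^{-n^2}\sigma_{2n-j}(g)$. By the Cartan decomposition, $\mu(g)g^{-1}\in C_pgC_p$. Hence it is enough to prove $\sigma_j(g)\ne0$ for one of the two values $j=m$ and $j=2n-m$.

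\emph{The case $m>2n$.} Take $j=2n-m<0$. We may assume that $g$ is diagonal and that its last $n$ entries have the smallest valuations, with sum $b$. If $kg\in\beta C_p$, then $v_p(\det d_\beta)$ is the least valuation of an $n\times n$ minor of the last $n$ rows of $kg$. It is at least $b$, with equality whenever $\det d_k$ is a unit. Since $v_p(\det a_\beta)=nv_p(\mu(g))-v_p(\det d_\beta)$, the function $f_j(kg)$ is constant and of maximal modulus on the set of such $k$. Counting Lagrangians modulo $p$ shows that this set has measure
\[
\frac{p^{n^2}}{\prod_{i=1}^n(1+p^{2i-1})}\ge\exp\Bigl(-\sum_{i\ge1}2^{1-2i}\Bigr)=e^{-2/3}>\frac12 .
\]
Therefore $\sigma_j(g)\ne0$.

\emph{The case $m<2n$.} Take $j=\min(m,2n-m)$, so that $1\le j\le n$. As $T$ is not null, $v_p(\mu(g))$ is even, and modulo the centre we may assume $g=\bmm(a)$. Let $M$ be a self-dual lattice in a space $W$ of dimension $j$ over $K_p$. Put $\phi=\one_{M^n}$, whose section is $f_j$. Following an idea of Li \cite{Li1}, consider
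\[
\mathcal I(\phi')=\int_{\mathrm U(W)}\int_{hM^n}\phi'(x)\,dx\,dh,\qquad\phi'\in\cS(W^n).
\]
A Cartan double coset of $\mathrm U(W)$ with $[M:M\cap hM]=p^{2t}$ has volume $O(p^{2(j-1)t})$, and there are polynomially many for each $t$. On such a coset the inner integral is $O(p^{-2nt})$. So $\mathcal I$ converges absolutely.

The functional $\mathcal I$ is $\mathrm U(W)$-invariant. It is also $G_n(\Z_p)$-invariant, since $\omega$ is unitary and $G_n(\Z_p)$ fixes each $\one_{hM^n}$. By Rallis's theorem on coinvariants \cite[Chapter 3, IV]{MVW}, every $\mathrm U(W)$-invariant functional factors through $\phi'\mapsto\Phi_{\phi'}$. The $G_n(\Z_p)$-average of $\omega(g)\phi$ has section $\sigma_j(g)f_j$. Hence
\[
\mathcal I(\omega(g)\phi)=\sigma_j(g)\,\mathcal I(\phi).
\]
By \eqref{weil}, $\omega(g)\phi$ is a non-zero multiple of the characteristic function of a neighbourhood of $0$. So the left side is non-zero.
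\end{proof}

For a lattice $M$ over $\cO_q$ and $b\in\Q_q$, let the Gauss sum $g_M(b)$ be the mean value of $\psi_q(b\tau[x])$ over $x\in M$. By \eqref{weil},
\begin{equation}\label{gauss}
\Phi_{L_q}\bigl(w_1\bn(\diag(b,0,\dots,0))\bigr)=\Phi_{L_q}(w_1)\,g_{L_q}(b),\qquad
\Phi_{L_q}(w_1)=\frac{\eta_q(\det L_q)\gamma_q^m}{[L_q^\vee:L_q]^{1/2}} .
\end{equation}

\begin{lemma}\label{scaling}
Let $q$ be ramified, and let $u\in\Z_q^\times$ satisfy $\eta_q(u)=-1$. If $L_q$ has a splitting \eqref{splitting}, then $g_{L_q}(ub)\ne g_{L_q}(b)$ for some $b$. Otherwise $L_q^u\cong L_q$.
\end{lemma}

\begin{proof}
Given \eqref{splitting}, let $b$ generate $\fn(M^\vee)$. Then $b\tau$ is integral on $M'$, so $g_{L_q}=g_M$ at $b$ and at $ub$. By Weil's formula for the Fourier transform of a quadratic character \cite{We1}, $g_M(b)$ is a positive multiple of $\gamma(M^b)\,g_{M^\vee}(-1/b)=\gamma(M^b)$. The multiple depends on $b$ only through $|b|$, and the same formula holds at $ub$. Since $M$ has odd rank, $g_{L_q}(ub)=-g_{L_q}(b)\ne0$.

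Now suppose $L_q^u\not\cong L_q$. We construct a splitting. For odd $m$ take $M=L_q$, so assume that $m$ is even. Let $L_q=L_1\perp\dots\perp L_t$ be a Jordan splitting with scales $\fs_1\supsetneq\dots\supsetneq\fs_t$, and put
\[
\fn_i=\fn(\{x\in L_q\mid\tau(x,L_q)\subseteq\fs_i\}),\qquad \ff_i=\fn_i\fn_{i+1}N(\fs_i)^{-1},\qquad r_i=\operatorname{rank}(L_1\perp\dots\perp L_i).
\]
We claim that for some $i<t$, $r_i$ is odd and $\ff_i\subseteq d_K\Z_q$.

For odd $q$, a modular lattice is determined by its scale, rank and determinant class \cite[\S8]{Ja}. So some $L_i$ has odd rank. Take the first such $i$. Then $r_i$ is odd, $i<t$, and $\fs_i=q^k\cO_q$ for some $k$. Thus $\fn_i\subseteq q^k\Z_q$ and $\fn_{i+1}\subseteq q^{k+1}\Z_q$, which proves the claim.

For $q=2$ we use \cite[Theorem 11.4]{Ja}. It says that two lattices are isometric if and only if they have the same Jordan type, the same ideals $\fn_i$ and the same determinant class, and for each $i<t$ the ratio of the determinants of their partial sums $L_1\perp\dots\perp L_i$ is congruent modulo $\ff_i$ to the norm of a unit. For $L_q$ and $L_q^u$ only the last condition can fail, and the ratio in question is $u^{r_i}$. Since $\eta_2$ has conductor $d_K\Z_2$, failure forces $r_i$ to be odd and $\ff_i\subseteq d_K\Z_2$. This proves the claim.

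Put $M=L_1\perp\dots\perp L_i$ and $M'=L_{i+1}\perp\dots\perp L_t$. The lattice $\fs_i\sqrt{-d_K}\,M^\vee$ lies in $M$ and pairs with $L_q$ into $\fs_i$. Hence $d_KN(\fs_i)\fn(M^\vee)\subseteq\fn_i$. Also $\fn(M')\subseteq\fn_{i+1}$. Therefore $\fn(M^\vee)\fn(M')\subseteq d_K^{-1}\ff_i\subseteq\Z_q$.
\end{proof}

The proof also justifies the description of $\Sigma(L)$ at odd primes given in the Introduction.

\begin{proof}[Proof of Theorem \ref{main}]
For inert $p$, the Satake isomorphism shows that $\cH_p$ is generated by $T(p)$ and double cosets of even similitude valuation. Indeed, the dominant cocharacters are the same as for $\mathrm{GSp}_{2n}$. So a null $T$ lies in $T(p)\cH$ for some inert $p$, and it annihilates $\Theta^n(\ell)$ by Theorem \ref{Tp}. Assume from now on that $T$ is not null, so that $\lambda(T)\ne0$.

(1) Let $\varepsilon(\alpha)=1$, and let $\cG$ be a genus contributing to $\Theta^n(\ell,\delta,d)$. Then $\cG^\alpha$ has the same three invariants. For even $m$ it lies in the same Hermitian space as $\cG$. For odd $m$, all positive definite spaces of dimension $m$ are rescalings of each other. In either case $\Theta^n(\cG^\alpha)\subseteq\Theta^n(\ell,\delta,d)$, and stability follows from Theorem \ref{genus}.

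Conversely, let $w\in G_n(\A)$ equal $w_1$ at all finite places and $1$ at infinity. By \eqref{gauss}, there is a constant $c\ne0$ such that $\Phi_\cG(w)=c\operatorname{sgn}\cG$ for every local genus of volume $d$. So $f_0(w)=cf_0(1)$ for all $f\in\Theta^n(\ell,\delta,d)$. For $f=\theta_L|T$, formula \eqref{constant} gives $f_0(1)=\lambda(T)$ and $f_0(w)=\varepsilon(\alpha)c\lambda(T)$. Hence $f\notin\Theta^n(\ell,\delta,d)$ if $\varepsilon(\alpha)=-1$.

(2) Let $\cG=\Gen L$ and suppose $\eta_q(\alpha)=1$ for all $q\in\Sigma(L)$. At a prime $q\mid\ell$ with $\eta_q(\alpha)=1$, $\alpha$ is the norm of a unit, so $L_q^\alpha\cong L_q$. At the other primes dividing $\ell$, the same holds by Lemma \ref{scaling}. Thus $\cG^\alpha=\cG$, so $\varepsilon(\alpha)=1$ and Theorem \ref{genus} gives stability.

Conversely, suppose $\theta_L|T\in\Theta^n(\cG)$. By \eqref{constant}, $\Phi_{\cG^\alpha}$ is a multiple of $\Phi_\cG$, and evaluation at the identity shows that they are equal. By \eqref{gauss}, $g_{L_q}(\alpha b)=g_{L_q}(b)$ for all $q\mid\ell$ and all $b$. Lemma \ref{scaling} now gives $\eta_q(\alpha)=1$ for $q\in\Sigma(L)$.
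\end{proof}

\section{Theta series of bounded level}\label{sec:level}

Let $q\mid\ell$, and let $\pr$ be the projector onto the vectors on which $\Gamma_q$ acts by $\chi_q(\det a_g)$. We first show that it converts arbitrary Schwartz functions into lattices. Related results for quadratic lattices are due to B\"ocherer, Funke and Schulze-Pillot \cite{BFS} and to Chiera (see \cite[Section 3]{KS}). The triangularity argument below is modelled on the invariant theory of self-dual codes \cite{NRS}.

\begin{lemma}\label{lattices}
Let $V$ have dimension $m$ over $K_q$, and let $r\ge1$. Then $\pr\cS(V^r)$ is spanned by the functions $\one_{M^r}$, where $M\subset V$ has level dividing $\ell$.
\end{lemma}

\begin{proof}
Let $\phi=\pr\phi$, and write $\langle x\rangle$ for the $\cO_q$-span of $x\in V^r$. By \eqref{weil}, $\phi$ is $\GL_r(\cO_q)$-invariant and vanishes unless $\langle x\rangle$ is integral. Two $r$-tuples generating the same $\cO_q$-module differ by an element of $\GL_r(\cO_q)$. So for a sufficiently small lattice $M_0$, the value $\phi(x)$ depends only on $M_0+\langle x\rangle$, and vanishes unless this lattice is integral. M\"obius inversion on the finite set of integral lattices containing $M_0$ expresses $\phi$ as a combination of functions $\one_{M^r}$ with $M$ integral. It remains to treat $\pr\one_{M^r}$ for such $M$.

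We use the following remark. Let $\Lambda_0\subseteq\Lambda$ be lattices and $\nu\in\Z_q$, with $\Lambda_0$ integral and $\Lambda\subseteq\Lambda_0^\vee$. For $x\in\Lambda^r$, the form $\nu\tau$ is integral on $\langle x\rangle$ if and only if it is integral on $\Lambda_0+\langle x\rangle$. By M\"obius inversion, the characteristic function of the set of such $x$ is a combination of the $\one_{\Lambda'^r}$, where $\Lambda_0\subseteq\Lambda'\subseteq\Lambda$ and $\nu\tau$ is integral on $\Lambda'$. The coefficients are independent of $r$.

By the Iwahori factorisation of $\Gamma_q$, we obtain $\pr\one_{M^r}$ by averaging first over $w_r^{-1}\bn(\ell\Her_r(\Z_q))w_r$ and then over $\bn(\Her_r(\Z_q))$. For the first average, take Fourier transforms and apply the remark to $(\Lambda_0,\Lambda,\nu)=(M,M^\vee,\ell)$. The result is
\[
\sum_{M'}a(M')\,[M':M]^{-r}\one_{M'^r},\qquad M\subseteq M'\subseteq M^\vee,\quad \ell\,\fn(M'^\vee)\subseteq\Z_q,
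\]
with $a(M')$ independent of $r$. For the second average, apply the remark to $(M,M',1)$. We get
\begin{equation}\label{triangular}
\pr\one_{M^r}=P_M(q^{-r})\one_{M^r}+\sum_{M''\supsetneq M\text{ integral}}c_r(M'')\one_{M''^r},
\end{equation}
where the polynomial $P_M$ is independent of $r$.

Suppose that the level of $M$ does not divide $\ell$. Then $M'=M$ does not occur above, so $P_M(0)=0$. For $r\ge m$ the functions $\one_{M''^r}$ are linearly independent. As $\pr$ is a triangular idempotent, $P_M(q^{-r})\in\{0,1\}$ for these $r$. Hence $P_M=0$. Applying $\pr$ to \eqref{triangular} now expresses $\pr\one_{M^r}$, for every $r$, through the $\pr\one_{M''^r}$ with $M''\supsetneq M$. If instead the level of $M$ divides $\ell$, then $\pr\one_{M^r}=\one_{M^r}$. Induction on $[M^\vee:M]$ finishes the proof.
\end{proof}

We also need the following results of Kudla and Sweet \cite[Theorems 1.2 and 1.3]{KSw}. Let $m>r$ be odd. If $q$ splits, then $R_r(V)=I_{r,q}$. If $K_q$ is a field and $V,V'$ are the two spaces of dimension $m$, then $I_{r,q}=R_r(V)+R_r(V')$, and
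\begin{equation}\label{KS}
R_r(V)/\bigl(R_r(V)\cap R_r(V')\bigr)\cong
\begin{cases}0,&m>2r,\\ R_r(V_0),&m<2r,\end{cases}
\end{equation}
for a Hermitian space $V_0$ of dimension $2r-m$.

\begin{proposition}\label{large}
Let $m>3n$ be odd, and let $\cG$ be a genus of level dividing $\ell$. If $T$ has similitude $\alpha$ with $\varepsilon(\alpha)=-1$, then $\Theta^n(\cG)|T\subseteq\Theta^n(\ell)$.
\end{proposition}

\begin{proof}
Let $V$ be the space of $\cG$. Fix $q\mid d_K$, and let $V_q'$ be the space of dimension $m$ not isometric to $V_q$. Since $\operatorname{sgn}\cG^\alpha=-1$, there is a positive definite space $W$ with $W_q\cong(V_q')^\alpha$ which contains the lattices of $\cG^\alpha$ at all other primes. Let $\Theta'$ be spanned by the series $\theta(\cdot,h;\phi')$ on $W$, where $\phi'_q\in\cS(W_q^n)$ is arbitrary and the other components of $\phi'$ come from $\cG^\alpha$. We first show that $\Theta^n(\cG)|T\subseteq\Theta'$.

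For $\phi\in\cS(V_q^{2n})$, define $E_\phi(x,y)$ in the same way as $E_\cG(x,y)$, but with $\Phi_\phi$ at $q$. By the Siegel--Weil formula, it is a finite sum of products $\theta(x)\overline{\theta'(y)}$ of holomorphic theta series. Let $\Lambda$ be any linear form on the functions on $G_n(\A)$ which vanishes on $\Theta'$, and put
\[
H_\phi(y)=\Lambda\bigl(E_\phi(\cdot,y)|T\bigr).
\]
Then $\overline{H_\phi}$ is a holomorphic modular form of weight $m$, and
\begin{equation}\label{equivariant}
H_\phi(yg)=\chi(\det g)^{-1}H_{\omega(\iota(1,g))\phi}(y),\qquad g\in G_n(\Q_q).
\end{equation}

Suppose $\Phi_\phi\in R_{2n}(V_q')$. Then $\Phi_\phi^\alpha\in R_{2n}(W_q)$. Proposition \ref{commutation} and the Siegel--Weil formula for $W$ show that $E_\phi(\cdot,y)|T\in\Theta'$, so $H_\phi=0$. Thus $\phi\mapsto H_\phi$ factors through the module \eqref{KS} with $r=2n$. This module is either zero or a quotient of $\cS(V_0^{2n})$, where $\dim V_0=4n-m<n$.

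On $\cS(V_0^n\times V_0^n)$, the element $\iota(1,\bn(b))$ acts by multiplication by $\psi(-\tr b\tau[x_2])$, where $x_2$ is the second variable. Every such $\tau[x_2]$ is singular. Hence no non-zero functional on this space transforms by $\psi(\tr bB)$ with $\det B\ne0$. It follows that the non-singular Fourier coefficients of $H_\phi$ vanish at all $y$ with $y_q=1$, and then at all $y$ by \eqref{equivariant}. A non-zero singular Hermitian modular form of degree $n$ has weight less than $n$ \cite[Proposition 6.16]{Sh}. Therefore $H_\phi=0$.

As $\Lambda$ was arbitrary, $E_\cG(\cdot,y)|T\in\Theta'$ for all $y$. Lemma \ref{slices} gives $\Theta^n(\cG)|T\subseteq\Theta'$. Finally, conjugation by $\bd(u)$ preserves $\Gamma_q$ and its character. So by \eqref{action}, $\Theta^n(\cG)|T$ is fixed pointwise by $\pr$. By Lemma \ref{lattices}, $\pr\Theta'\subseteq\Theta^n(\ell)$.
\end{proof}

\begin{proposition}\label{example}
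Let $K=\Q(\sqrt{-7})$, $m=3$ and $\ell=7\cdot11^2\cdot29^2$. Then $\Theta^1(\ell)$ is not $\cH$-stable.
\end{proposition}

\begin{proof}
\emph{A cusp form.} The primes $11$ and $29$ split in $K$. Let $\mathfrak r$ be the prime of $\Q(\sqrt{-203})$ above $29$, and let $\rho$ be a Hecke character of conductor $\mathfrak r$ with $\rho((a))=\bigl(\frac a{\mathfrak r}\bigr)a^2$. It defines a newform of weight $3$, level $7\cdot29^2$ and character $\eta$. Its seventh coefficient is $\pm7$, since $\bigl(\frac7{29}\bigr)=1$. Twisting by $\bigl(\frac\cdot{11}\bigr)$ changes this sign.

So one of these two forms generates a tempered cuspidal representation $\pi$ of $\GL_2(\A)$, of conductor dividing $\ell$, with $\pi_7=\operatorname{Ind}(1,\eta_7)$. We have $\pi\not\cong\pi\otimes\eta$, because a form of weight $3$ has complex multiplication by at most one field.

The group $\bG_1$ is $(\GL_2\times\operatorname{Res}_{K/\Q}\mathbb G_m)/\mathbb G_m$, and $\Pi=\pi\boxtimes\chi$ is a cuspidal representation of $\bG_1(\A)$. It has no self-twist by a non-trivial character of $\mu$: the central character allows only $\eta$, which we have excluded. By Fourier analysis in $\mu$, the Petersson products on $\Pi$ over $G_1$ and over $\bG_1$ are therefore proportional. In particular the former factors into local products.

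Choose a non-zero pure tensor $f\in\Pi$ of lowest weight at infinity and spherical outside $\ell$, on which the matrices $k\in\GL_2(\Z_q)$ with $c_k\equiv0\bmod\ell$ act by $\eta_q(a_k)$ for $q\mid\ell$. Since $\bG_1(\Z_q)=\cO_q^\times\GL_2(\Z_q)$, the vector $f$ is fixed by each projector $\pr$. It is also fixed by $\bd(\widehat\Z^\times)$. Fix a non-norm $u\in\Z_7^\times$.

\emph{The form $f$ is not orthogonal to $\Theta^1(\ell)$.} Let $V=K^3$ with the standard form. The doubling identity \cite{GPR,Li2} expresses
\[
\iint E(x,y;s,\Phi)\overline{f(x)}f(y)\,dx\,dy
\]
as the product of the local integrals $Z_v=\int_{G_1(\Q_v)}F_v(\gamma_0\iota(g,1),s)\langle f_v,\Pi_v(g)f_v\rangle\,dg$. At $s=3/2$, the continued product over $p\nmid\ell$ equals the quotient of partial $L$-values
\[
\frac{L^{(\ell)}(1,\pi)\,L^{(\ell)}(1,\pi\otimes\eta)}{\zeta^{(\ell)}(2)\,L^{(\ell)}(3,\eta)},
\]
which is finite and non-zero \cite{JS}. The remaining integrals converge there, as $\pi$ is tempered.

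At infinity, $F_\infty(\gamma_0\iota(g,1),3/2)$ is proportional to the matrix coefficient of the Gaussian, which is a lowest weight vector of the same weight as $f_\infty$. So $Z_\infty$ is a non-zero multiple of $\int|\langle f_\infty,\Pi_\infty(g)f_\infty\rangle|^2dg$. For $q\mid\ell$, a section with small support around $\gamma_0$ shows that $Z_q\ne0$ on $I_{2,q}$. For $q=11,29$ this space is $R_2(V_q)$. For $q=7$ it is $R_2(V_7)+R_2(V_7')$. The map $\Phi\mapsto\Phi^u$ exchanges these summands, and by \eqref{diagonal} it changes $Z_7$ only by a sign, because $\bd(u)$ fixes $f$. So $Z_7\ne0$ on $R_2(V_7)$.

By the Siegel--Weil formula, $f$ is not orthogonal to some theta series on $V$ whose components outside $\ell$ come from self-dual lattices. Applying the projectors $\pr$ and Lemma \ref{lattices} proves the assertion.

\emph{Conclusion.} Suppose that $\Theta^1(\ell)$ is $\cH$-stable. By strong multiplicity one, it then contains the $\Pi$-component of each of its elements. Hence it contains some non-zero $f'\in\Pi$.

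The restriction of $\Pi_7$ to $G_1(\Q_7)$ is the unitary principal series induced from $\chi_7$. By \cite{KSw}, this is the sum of the two inequivalent irreducible modules $R_1(V_1^\pm)$, where $V_1^\pm$ are the two Hermitian lines. Since $\Pi_7$ is irreducible, $\bd(u)$ exchanges them. As $\bd(u)$ fixes $f'$, both corresponding components $f^\pm$ of $f'$ are non-zero. Neither is orthogonal to $f'$, so each pairs non-trivially with some theta series in $\Theta^1(\ell)$.

All lattices of rank $3$ and level dividing $\ell$ have $\eta_p(\det)=1$ for $p\ne7$. By the product formula, their space at $7$ is $V_7$. Thus both $R_1(V_1^\pm)$ are quotients of $\cS(V_7)$. But the conservation relation \cite{SZ} says that the first occurrence dimensions of an irreducible representation of $G_1(\Q_7)$ in the two odd Witt towers add up to $6$. So $R_1(V_1^\pm)$ first occurs in the tower of $V_1^\mp$ in dimension $5$. This is a contradiction, since $V_7$ has dimension $3$ and lies in one of the two towers.
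\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
Double cosets with $\varepsilon(\alpha)=1$ preserve $\Theta^n(\ell)$ by Theorem \ref{genus}, whose proof applies to every genus of level dividing $\ell$. If $\varepsilon(\alpha)=-1$, then $m$ is odd and $v_p(\alpha)$ is odd for some inert $p$. Such a double coset is null when $m<2n$, and is covered by Proposition \ref{large} when $m>3n$. The last assertion is Proposition \ref{example}.
\end{proof}

\begin{thebibliography}{MVW}
\bibitem[An]{An} A. N. Andrianov, \emph{Quadratic forms and Hecke operators}, Grundlehren Math. Wiss. 286, Springer, 1987.
\bibitem[B\"o]{Bo} S. B\"ocherer, \emph{\"Uber die Fourier-Jacobi-Entwicklung Siegelscher Eisensteinreihen}, Math. Z. 183 (1983).
\bibitem[BFS]{BFS} S. B\"ocherer, J. Funke and R. Schulze-Pillot, \emph{Trace operator and theta series}, J. Number Theory 78 (1999), 119--139.
\bibitem[BP]{BP} T. Bouganis and R. Psyroukis, \emph{The action of Hecke operators on Hermitian theta series}, arXiv:2611.35807.
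\bibitem[GQT]{GQT} W. T. Gan, Y. Qiu and S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. 198 (2014).
\bibitem[GPR]{GPR} S. Gelbart, I. Piatetski-Shapiro and S. Rallis, \emph{Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. 1254, Springer, 1987.
\bibitem[I1]{I1} A. Ichino, \emph{A regularized Siegel--Weil formula for unitary groups}, Math. Z. 247 (2004).
\bibitem[I2]{I2} A. Ichino, \emph{On the Siegel--Weil formula for unitary groups}, Math. Z. 255 (2007).
\bibitem[Ja]{Ja} R. Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. 84 (1962).
\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{A non-vanishing theorem for zeta functions of $\mathrm{GL}_n$}, Invent. Math. 38 (1976).
\bibitem[KS]{KS} H. Katsurada and R. Schulze-Pillot, \emph{Genus theta series, Hecke operators and the basis problem for Eisenstein series}, arXiv:math/0508613.
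\bibitem[Ku]{Ku} S. Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. 87 (1994).
\bibitem[KSw]{KSw} S. Kudla and W. J. Sweet, \emph{Degenerate principal series representations for $\mathrm U(n,n)$}, Israel J. Math. 98 (1997).
\bibitem[Li1]{Li1} J.-S. Li, \emph{Singular unitary representations of classical groups}, Invent. Math. 97 (1989).
\bibitem[Li2]{Li2} J.-S. Li, \emph{Non-vanishing theorems for the cohomology of certain arithmetic quotients}, J. Reine Angew. Math. 428 (1992).
\bibitem[MVW]{MVW} C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.
\bibitem[NRS]{NRS} G. Nebe, E. Rains and N. Sloane, \emph{Self-dual codes and invariant theory}, Springer, 2006.
\bibitem[Ra]{Ra} S. Rallis, \emph{Langlands' functoriality and the Weil representation}, Amer. J. Math. 104 (1982).
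\bibitem[Sh]{Sh} G. Shimura, \emph{Arithmeticity in the theory of automorphic forms}, Amer. Math. Soc., 2000.
\bibitem[SZ]{SZ} B. Sun and C.-B. Zhu, \emph{Conservation relations for local theta correspondence}, J. Amer. Math. Soc. 28 (2015).
\bibitem[We1]{We1} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964).
\bibitem[We2]{We2} A. Weil, \emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques}, Acta Math. 113 (1965).
\bibitem[Ya]{Ya} S. Yamana, \emph{On the Siegel--Weil formula: the case of singular forms}, Compos. Math. 147 (2011).
\end{thebibliography}
\end{document}
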